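\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\def \C{\mathbb{C}}
\def \R{\mathbb{R}}
\def \F{\mathcal{F}}
\def \LL{\mathcal{L}}
\def \U{\mathcal{U}}
\def \OO{\operatorname{O}}
\def \SO{\operatorname{SO}}
\def \GL{\operatorname{GL}}
\def \Sym{\operatorname{Sym}}
\def \tr{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newtheorem{THM}{Theorem}
\newtheorem{QUES}[THM]{Question}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Null gradients and the smoothness of transnormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilking asked whether every transnormal system on a Riemannian manifold is a singular Riemannian foliation. For systems with closed leaves, we reduce this to a question in invariant theory: is a tuple of complex harmonic forms with isotropic, mutually orthogonal gradients always unstable for the complex orthogonal group? We prove instability in degrees at most four, under a commutation hypothesis that is automatic when only one form has degree above two. The proof rests on an inequality between Hermitian sums of squares. It follows that Laplacian algebras in a class that we call \textbf{quartic type} are rigid, and that Wilking's question has a positive answer at every point whose slice algebra is of this type. There is no restriction on dimension or codimension, and no classification is used. The general case of Wilking's question is not settled here.
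\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $M$ be a complete connected Riemannian manifold. A \emph{transnormal system} on $M$, in the sense of Bolton \cite{Bolton}, is a partition $\F$ of $M$ into connected smooth submanifolds, called leaves, such that a geodesic orthogonal to one leaf is orthogonal to every leaf that it meets. We say that $\F$ is \emph{closed} if its leaves are closed and embedded. We say that $\F$ is \emph{smooth at $p$} if every vector tangent to the leaf at $p$ extends to a smooth vector field on $M$ that is everywhere tangent to the leaves. A transnormal system that is smooth at every point is a \emph{singular Riemannian foliation} \cite{Molino}. Orbit decompositions of connected groups of isometries and isoparametric families of hypersurfaces are the basic examples.

Wilking \cite{Wilking} asked whether smoothness is automatic. The difficulty lies along the singular leaves. If $\F$ is closed and $L$ is a leaf, then each normal space $\nu_qL$ inherits a partition from $\F$. These partitions have isometric quotients as $q$ moves in $L$. To produce vector fields, one wants to know that they are \emph{congruent}, that is, related by linear isometries. We are thus led to a rigidity problem.

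By work of Lytchak and Radeschi \cite{LR} and of Mendes and Radeschi \cite{MR-Laplacian}, this problem is algebraic. The partition of $\nu_pL$ is encoded by the algebra $A_p$ of polynomials constant on its connected pieces, which we call the \textbf{slice algebra}. It is a \emph{Laplacian algebra}: a finitely generated graded algebra of polynomials that contains $|x|^2$ and is preserved by the Laplacian $\Delta$. Laplacian algebras have been classified when they are generated by quadrics \cite{MR-quadratic}, and when they come from isoparametric hypersurfaces, the last case of the latter classification being completed in \cite{Chi}. We know of no rigidity theorem that covers inhomogeneous deformations and does not pass through a classification. The slice theorem of \cite{MR-slice} does give congruence, but it assumes smoothness from the start.

In this paper we prove rigidity directly for the following class. We say that a Laplacian algebra $A$ is \textbf{of quartic type} if it contains homogeneous elements $\rho_1, \ldots, \rho_r$, of degrees between $1$ and $4$, such that
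\begin{itemize}
\item[(Q1)] $A$ is integral over $\R[\rho_1, \ldots, \rho_r]$;
\item[(Q2)] whenever $\rho_i$ and $\rho_j$ both have degree at least $3$, the Lie bracket $[\nabla \rho_i, \nabla \rho_j]$ lies in the $A$-module generated by the gradients of elements of $A$.
\end{itemize}
Condition (Q2) holds automatically if at most one $\rho_i$ has degree above $2$. The class is closed under products of the underlying spaces. It contains the algebras of all Clifford foliations and of all isoparametric families with at most four principal curvatures, as well as algebras of neither kind (see Section~\ref{sec-examples}). Our main result is the following.

\begin{THM}\label{thm-smooth}
Let $\F$ be a closed transnormal system on $M$ and let $p \in M$. If the slice algebra $A_p$ is of quartic type, then $\F$ is smooth at $p$. In particular, if all slice algebras are of quartic type, then $\F$ is a singular Riemannian foliation.
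\end{THM}

The generators of a Laplacian algebra satisfy a system of differential equations that generalizes the Cartan--M\"unzner equations. We call these its \emph{structure equations} (Definition~\ref{def-structure}). The rigidity statement behind Theorem~\ref{thm-smooth} reads as follows.

\begin{THM}\label{thm-rigid}
The structure equations of a Laplacian algebra of quartic type on $\R^n$ have only finitely many real solutions up to the action of $\OO(n)$.
\end{THM}

To prove this, we consider the complex solutions and ask how they can escape to infinity. For complex polynomials $F, G$ put $\Gamma(F,G) = \sum_a \partial_aF\,\partial_aG$, with no complex conjugation. We call a tuple $(F_1, \ldots, F_r)$ of complex forms of positive degrees a \textbf{null tuple} if
\[
\Delta F_i = 0 \quad \text{and} \quad \Gamma(F_i,F_j) = 0 \qquad \text{for all } i, j.
\]
A tuple is \emph{unstable} if the closure of its $\OO(n,\C)$-orbit contains $0$. Rescaled limits of complex solutions are null tuples, and we control them with the next result.

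\begin{THM}\label{thm-null}
Let $(F_1, \ldots, F_r)$ be a null tuple of forms of degrees at most $4$. Suppose that $[\nabla F_i, \nabla F_j] = 0$ whenever $F_i$ and $F_j$ both have degree at least $3$. Then the tuple is unstable.
\end{THM}

We emphasize that Theorem~\ref{thm-smooth} is only a partial answer to Wilking's question. However, the restrictions on degrees and brackets are needed only in Theorem~\ref{thm-null}. We therefore ask the following.

\begin{QUES}\label{question}
Is every null tuple of forms on $\C^n$ unstable?
\end{QUES}

\begin{THM}\label{thm-reduction}
Suppose that Question~\ref{question} has a positive answer for a given $n$. Then every closed transnormal system is smooth at all points of its leaves of codimension $n$.
\end{THM}

The paper is organized as follows. Section~\ref{sec-prelim} states the known results on closed transnormal systems that we use. In Section~\ref{sec-null} we prove Theorem~\ref{thm-null}, using the minimal vectors of Kempf and Ness \cite{KN}, and deduce Theorem~\ref{thm-rigid}. In Section~\ref{sec-transport} we show, with no hypothesis on degrees, that the slice algebra can be transported along a leaf, and we prove Theorems~\ref{thm-smooth} and~\ref{thm-reduction}. Section~\ref{sec-examples} contains examples.

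\section{Preliminaries on transnormal systems and Laplacian algebras}\label{sec-prelim}

\subsection{Closed transnormal systems}
A map between metric spaces is a \emph{submetry} if it takes each ball onto the ball of the same radius about the image of its center. A submetry from a Riemannian manifold is a \emph{manifold submetry} if its fibers are smooth submanifolds. A geodesic orthogonal to one fiber of a manifold submetry is orthogonal to every fiber that it meets; such a geodesic is called \emph{horizontal}. Wherever a submetry is a smooth submersion, it is a Riemannian submersion.

Let $\F$ be a closed transnormal system on $M$. Its leaves are equidistant, so the quotient map $\sigma \colon M \to X = M/\F$ is a manifold submetry. We use the following structure theory, for which see \cite{MR-Laplacian} (in particular its appendix on manifold submetries) and \cite{KL}. None of it assumes that $\F$ is smooth.

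\begin{Th}\label{th-structure}
With notation as above, the following hold.
\begin{itemize}
\item[(a)] The map $\sigma$ is a smooth Riemannian submersion over a dense open subset $X_0 \subset X$.
\item[(b)] If the projections to $X$ of two horizontal geodesics agree for small $t \geq 0$, then they agree for all $t \geq 0$.
\item[(c)] Let $L$ be a leaf with normal bundle $\pi \colon \nu L \to L$, and let $C$ be the tangent cone of $X$ at $\sigma(L)$. The differential of $\sigma$ is a continuous map $D \colon \nu L \to C$ that preserves norms and commutes with positive dilations. Its restriction $D_q \colon \nu_qL \to C$ is a manifold submetry for each $q \in L$.
\item[(d)] For each $p \in L$ there are an open ball $P \subset L$ about $p$ and $\varepsilon_0 > 0$ with the following properties. The exponential map is an open embedding on $\{v \in \nu L|_P : |v| < \varepsilon_0\}$. For $v, w$ in this set, $\exp v$ and $\exp w$ lie on the same leaf if and only if $D(v) = D(w)$. The restriction of $\pi$ to each fiber of $D$ in $\nu L|_P$ is a submersion.
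\end{itemize}
\end{Th}

\begin{Def}
The \textbf{slice algebra} $A_p$ is the algebra of real polynomials on $\nu_pL$ that are constant on each connected component of each fiber of $D_p$.
\end{Def}

The next theorem was proved for singular Riemannian foliations in \cite{LR} and for manifold submetries in \cite{MR-Laplacian}.

\begin{Th}\label{th-algebraic}
The algebra $A_p$ is a Laplacian algebra, and it separates the connected components of the fibers of $D_p$.
\end{Th}

\subsection{Structure equations}
For smooth functions $f, g$ on an open subset of $\R^n$, put
\[
\Gamma_a(f,g) = \sum_{i_1, \ldots, i_a} (\partial_{i_1} \cdots \partial_{i_a} f)(\partial_{i_1} \cdots \partial_{i_a} g).
\]
Thus $\Gamma_0(f,g) = fg$ and $\Gamma_1 = \Gamma$. The Leibniz rule gives
\begin{equation}\label{eq-recursion}
2\,\Gamma_{a+1}(f,g) = \Delta \Gamma_a(f,g) - \Gamma_a(\Delta f, g) - \Gamma_a(f, \Delta g).
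\end{equation}
Hence a Laplacian algebra is closed under every $\Gamma_a$, as observed in \cite{MR-Laplacian}.

Let $A$ be a Laplacian algebra on $\R^n$, and let $\rho_1, \ldots, \rho_s$ be homogeneous generators, of positive degrees $d_1, \ldots, d_s$. Then
\begin{equation}\label{eq-structure}
\Gamma(\rho_i,\rho_j) = G_{ij}(\rho), \qquad \Delta \rho_i = H_i(\rho).
\end{equation}
Here $G_{ij}$ and $H_i$ are real polynomials in $s$ variables, weighted homogeneous of degrees $d_i + d_j - 2$ and $d_i - 2$, where the $k$-th variable has weight $d_k$.

If $A$ is of quartic type, we always take the elements in (Q1) and (Q2) as the first $r$ generators. We then have the further relations
\begin{align}
\rho_j^{m_j} + \sum_{k=1}^{m_j} a_{jk}(\rho_1, \ldots, \rho_r)\,\rho_j^{m_j-k} &= 0 && (j > r), \label{eq-integral} \\
[\nabla \rho_i, \nabla \rho_j] - \sum_{k=1}^s b_{ijk}(\rho)\,\nabla \rho_k &= 0 && (i, j \leq r \text{ and } d_i, d_j \geq 3), \label{eq-bracket}
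\end{align}
with $a_{jk}$ and $b_{ijk}$ weighted homogeneous of degrees $kd_j$ and $d_i + d_j - d_k - 2$.

\begin{Def}\label{def-structure}
Fix the polynomials $G_{ij}$, $H_i$, $a_{jk}$, $b_{ijk}$, and regard $\rho$ as an unknown tuple of forms of degrees $d_1, \ldots, d_s$ in $n$ variables. The \textbf{structure equations} of $A$ are the equations \eqref{eq-structure}, together with \eqref{eq-integral} and \eqref{eq-bracket} when $A$ is of quartic type. We write $Z$ for their set of complex solutions and $Z(\R)$ for their set of real solutions.
\end{Def}

The set $Z$ is an affine variety, invariant under $\OO(n,\C)$.

\section{Null tuples, sums of squares, and rigidity}\label{sec-null}

\subsection{Symmetric tensors}
We identify a form $F$ of degree $d$ on $\C^n$ with the symmetric tensor $(F_I) \in S^d$ such that $F(x) = \sum_I F_I\,x_{i_1} \cdots x_{i_d}$. Here and below, capital indices run over ordered tuples. Tensors carry the standard Hermitian product, and $\Sym$ denotes the orthogonal projection onto the fully symmetric tensors.

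For $B \in S^k \otimes S^l$ and $0 \leq a \leq \min(k,l)$, let $\tau_aB$ be the tensor obtained by exchanging $a$ indices of the first group with $a$ indices of the second. The double coset of this permutation with respect to $\mathfrak{S}_k \times \mathfrak{S}_l$ has $k!\,l!\binom{k}{a}\binom{l}{a}$ elements. Therefore
\begin{equation}\label{eq-sym}
\binom{k+l}{k} \|\Sym B\|^2 = \sum_{a=0}^{\min(k,l)} \binom{k}{a}\binom{l}{a} \langle B, \tau_aB \rangle.
\end{equation}

By Pieri's rule, $S^k \otimes S^l$ is the orthogonal direct sum of the $\GL(n,\C)$-modules $E_i$ attached to the partitions $(k+l-i, i)$, for $0 \leq i \leq \min(k,l)$. View $B$ as a bihomogeneous polynomial $B(x,y)$. The highest weight vector $x_1^{k-i} y_1^{l-i} (x_1y_2 - x_2y_1)^i$ of $E_i$ vanishes to order exactly $i$ along the diagonal $x = y$. Since the decomposition is multiplicity free, $B$ vanishes to order at least $m$ along the diagonal if and only if $B \in \bigoplus_{i \geq m} E_i$.

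\begin{Lem}\label{lem-exchange}
Let $1 \leq m \leq \min(k,l)$, and suppose that $B \in S^k \otimes S^l$ vanishes to order at least $m$ along the diagonal. Then
\[
kl\,\langle B, \tau_1B \rangle \leq \big(kl - m(k+l-m+1)\big)\,\|B\|^2.
\]
\end{Lem}

\begin{proof}
The left side equals $\langle B, TB \rangle$, where $T$ is the sum of the $kl$ transpositions that exchange an index of the first group with an index of the second. The sum of all transpositions in a symmetric group acts on the isotypic component of a partition by the sum of the contents of its boxes. So $T$ acts on $E_i$ by the scalar
\[
\binom{k+l-i}{2} + \binom{i}{2} - i - \binom{k}{2} - \binom{l}{2} = kl - i(k+l-i+1).
\]
This is decreasing in $i$ for $0 \leq i \leq \min(k,l)$.
\end{proof}

\subsection{The main inequality}
To a form $F$ of positive degree we attach the Hermitian matrix
\[
M_F(i,j) = \sum_I F_{iI}\,\overline{F_{jI}}.
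\]
Write $M_F = P_F + \sqrt{-1}\,Q_F$, with $P_F$ real symmetric and $Q_F$ real skew-symmetric. Up to a factor, $Q_F$ is the value at $F$ of the moment map for $\OO(n)$.

\begin{Prop}\label{prop-inequality}
Let $F, G$ be harmonic forms of degrees $d, e \in \{1,2,3,4\}$ with $\Gamma(F,G) = 0$. If $d, e \geq 3$, assume also that $[\nabla F, \nabla G] = 0$. Then $\langle Q_F, Q_G \rangle \geq 0$. If moreover $F = G \neq 0$, then $Q_F \neq 0$.
\end{Prop}

\begin{proof}
Put $k = d-1$ and $l = e-1$. Define $R \in S^k \otimes S^l$, and $C_a \in S^{d-a} \otimes S^{e-a}$ for $1 \leq a \leq \min(d,e)$, by
\[
R(I,J) = \sum_i F_{iI}\,\overline{G_{iJ}}, \qquad C_a(I,J) = \sum_{|K| = a} F_{KI}\,G_{KJ}.
\]
We have $\|R\|^2 = \sum_{i,j} M_F(i,j)\,\overline{M_G(i,j)}$ and $\|C_1\|^2 = \sum_{i,j} M_F(i,j)\,M_G(i,j)$. Hence
\begin{equation}\label{eq-moment}
\|R\|^2 - \|C_1\|^2 = 2\,\langle Q_F, Q_G \rangle.
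\end{equation}
For $1 \leq a \leq \min(k,l)$, we can group the four factors of one contraction in two ways:
\begin{equation}\label{eq-crossing}
\langle R, \tau_aR \rangle = \sum F_{iKI}\;\overline{G_{iK'J}}\;\overline{F_{jK'I}}\;G_{jKJ} = \langle C_a, \tau_1C_a \rangle.
\end{equation}
The sum is over all indices, with $|K| = |K'| = a$. We estimate the right side of \eqref{eq-crossing}.

Since $F$ and $G$ are harmonic and $\Gamma(F,G) = 0$, formula \eqref{eq-recursion} gives $\Gamma_a(F,G) = 0$ for every $a \geq 1$. In other words, each $C_a$ vanishes on the diagonal. If $2 \leq a \leq \min(k,l)$, then $k' = d-a$ and $l' = e-a$ lie in $\{1,2\}$, so $k'l' - k' - l' \leq 0$. Lemma~\ref{lem-exchange} with $m = 1$ yields
\begin{equation}\label{eq-higher}
\langle C_a, \tau_1C_a \rangle \leq 0 \qquad (a \geq 2).
\end{equation}

Next we claim that, if $k, l \geq 1$, then
\begin{equation}\label{eq-first}
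kl\,\langle C_1, \tau_1C_1 \rangle \leq -\|C_1\|^2.
\end{equation}
If $\min(k,l) = 1$, then $kl - k - l = -1$, and this is again Lemma~\ref{lem-exchange} with $m = 1$. Otherwise $d, e \geq 3$. The sum of the vector fields $(\nabla^2F)\nabla G$ and $(\nabla^2G)\nabla F$ is $\nabla \Gamma(F,G) = 0$, and their difference is the bracket, which is also zero. So both vanish. As $C_1(x,y)$ is a multiple of $\sum_i \partial_iF(x)\,\partial_iG(y)$, this says that $C_1$ vanishes to order at least $2$ along the diagonal. For $m = 2$ the constant in Lemma~\ref{lem-exchange} is $(k-2)(l-2) - 2$, which is at most $-1$ because $k, l \in \{2,3\}$. This proves \eqref{eq-first}.

Now apply \eqref{eq-sym} to $R$. By \eqref{eq-moment}--\eqref{eq-first},
\begin{equation}\label{eq-main}
\binom{k+l}{k} \|\Sym R\|^2 \leq \|R\|^2 - \|C_1\|^2 = 2\,\langle Q_F, Q_G \rangle.
\end{equation}
This also holds when $\min(k,l) = 0$, since then $R$ and $C_1$ are symmetric and so $C_1 = 0$. The first assertion follows. If $F = G$, the form $\Sym R$ takes the value $d^{-2} \sum_i |\partial_iF(x)|^2$ at a real point $x$. It is therefore nonzero when $F \neq 0$, and \eqref{eq-main} gives the second assertion.
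\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-null}]
The hypotheses define a closed $\OO(n,\C)$-invariant set of tuples. We may thus replace the tuple by a point of its orbit closure at which $\sum_i \|F_i\|^2$ is smallest, and we must show that this point is $0$. Let $d_i$ be the degree of $F_i$. Differentiating the norm along $\exp(t\sqrt{-1}\,Y)$ at $t = 0$, for all real skew-symmetric $Y$, we obtain $\sum_i d_iQ_{F_i} = 0$. Hence
\[
\sum_{i,j} d_id_j\,\langle Q_{F_i}, Q_{F_j} \rangle = 0.
\]
By Proposition~\ref{prop-inequality}, every term is nonnegative, and the $i$-th diagonal term is positive unless $F_i = 0$.
\end{proof}

\begin{Rem}
For $d = e = 5$ the constant $(k-2)(l-2) - 2$ equals $2$, so the proof of \eqref{eq-first} fails. We do not know the answer to Question~\ref{question} even for a single quintic. Polynomials with $\Gamma(F,F) = 0$ also arise in work on the Jacobian problem; see \cite{Zhao}.
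\end{Rem}

\subsection{Finiteness of the real solutions}
Case (1) of the following statement is Theorem~\ref{thm-rigid}.

\begin{Th}\label{th-finite}
Let $A$ be a Laplacian algebra on $\R^n$. Suppose that either
\begin{itemize}
\item[(1)] $A$ is of quartic type, or
\item[(2)] every null tuple on $\C^n$ is unstable.
\end{itemize}
Then $Z(\R)$ is a finite union of $\OO(n)$-orbits.
\end{Th}

\begin{proof}
In case (2) put $r = s$. In both cases define
\[
N(\rho) = \max_{i \leq r} \|\rho_i\|^{1/d_i}.
\]
Apply the usual bound on the roots of a monic polynomial to \eqref{eq-integral}, at each point of the real unit sphere. We obtain a constant $\kappa$ such that
\begin{equation}\label{eq-proper}
\|\rho_j\| \leq \kappa\,N(\rho)^{d_j} \qquad \text{for all } \rho \in Z \text{ and all } j \leq s.
\end{equation}
(In case (2) this is trivial.) So $N$ is proper on $Z$, and it attains its minimum on every $\OO(n,\C)$-orbit closure in $Z$. Consequently every such orbit closure meets the set
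\[
Z_{\min} = \{\rho \in Z : N(g\rho) \geq N(\rho) \text{ for all } g \in \OO(n,\C)\}.
\]

We claim that $Z_{\min}$ is bounded. If not, choose $\rho^{(m)} \in Z_{\min}$ with $t_m = N(\rho^{(m)}) \to \infty$, and put $F_j^{(m)} = t_m^{-d_j}\rho_j^{(m)}$. By \eqref{eq-proper}, a subsequence of $F^{(m)}$ converges to a tuple $F$. We have $N(gF) \geq 1$ for all $g \in \OO(n,\C)$, so $(F_1, \ldots, F_r)$ is not unstable. On the other hand, \eqref{eq-structure} and weighted homogeneity give
\[
\Gamma(F_i^{(m)}, F_j^{(m)}) = t_m^{-2}\,G_{ij}(F^{(m)}), \qquad \Delta F_i^{(m)} = t_m^{-2}\,H_i(F^{(m)}).
\]
Thus $F$ is a null tuple, which is a contradiction in case (2). In case (1), equation \eqref{eq-bracket} gives in addition
\[
[\nabla F_i^{(m)}, \nabla F_j^{(m)}] = t_m^{-2} \sum_k b_{ijk}(F^{(m)})\,\nabla F_k^{(m)} \longrightarrow 0
\]
for $i, j \leq r$ with $d_i, d_j \geq 3$. This contradicts Theorem~\ref{thm-null}, and the claim is proved.

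Let $h$ be an $\OO(n)$-invariant real polynomial on the space of real tuples. Its complexification is $\OO(n,\C)$-invariant, hence constant on orbit closures. So $h(Z) = h(Z_{\min})$ is bounded. It is also a constructible subset of $\C$, and is therefore finite. Finitely many such $h$ generate the algebra of invariants, and they separate the orbits of the compact group $\OO(n)$ on real tuples. The theorem follows.
\end{proof}

\section{Transport of the slice algebra and smoothness}\label{sec-transport}

Throughout this section, $\F$ is a closed transnormal system, $L$ is a leaf of codimension $n$, and $p \in L$. We choose $P$ as in Theorem~\ref{th-structure}(d), write $\nu P = \nu L|_P$ and $\nu_q = \nu_qL$, and regard $D$ as a map on $\nu P$.

Each fiber of $D$ maps to the ball $P$ by a proper submersion, so it is a trivial bundle over $P$. We call the connected components of the fibers of $D$ \emph{plaques}. A plaque $\LL$ meets each $\nu_q$ in exactly one connected component $\LL_q$ of a fiber of $D_q$. Hence every $f \in A_p$ extends uniquely to a function $\hat f$ on $\nu P$ that is constant on plaques. The map $f \mapsto \hat f$ is an algebra homomorphism and preserves degrees of positive homogeneity. From now on, $\nabla$, $\Delta$ and $\Gamma_a$ are taken along the Euclidean fibers $\nu_q$. Our goal is the following.

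\begin{Th}\label{th-transport}
For every $f \in A_p$, the function $\hat f$ is smooth on $\nu P$ and restricts to a polynomial on each $\nu_q$. If $\rho$ is the chosen tuple of generators of $A_p$, then the restriction of $\hat\rho$ to each $\nu_q$ solves the structure equations of $A_p$.
\end{Th}

Theorem~\ref{th-structure}(d) identifies a ball about $\sigma(L)$ in $X$ with a ball about the vertex of $C$. Let $\Omega \subset C$ be the union of all dilates of the part of this ball that corresponds to $X_0$. Then $\Omega$ is open and dense, and has a unique smooth structure for which $D$ is a submersion over $\Omega$. The fibers of $D$ are transverse to the spaces $\nu_q$, so
\[
(D,\pi) \colon D^{-1}(\Omega) \to \Omega \times P
\]
is a proper submersion, and hence a fiber bundle. This has two consequences. First, each $D_q$ is a Riemannian submersion over $\Omega$, for a metric on $\Omega$ that does not depend on $q$, namely the one induced from $C$. Second, if $B \subset \Omega$ is a small ball, then on each component of $D^{-1}(B)$ we have $\hat f = \bar f \circ D$ for a smooth function $\bar f$ on $B$.

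Let $c \in \Omega$ and $\xi \in T_c\Omega$. For $v \in \nu_q$ with $D(v) = c$, we denote by $\xi_v \in \nu_q$ the horizontal lift of $\xi$ at $v$ with respect to $D_q$.

\begin{Lem}\label{lem-lines}
The point $e(\xi) = D(v + \xi_v)$ does not depend on the choice of $v \in D^{-1}(c)$.
\end{Lem}

\begin{proof}
For small $\varepsilon > 0$, define $\Phi_\varepsilon$ on the tube about $P$ by $\Phi_\varepsilon(\exp u) = D(u/\varepsilon)$. It has the same fibers as $\sigma$ in the tube, and it is a submersion near $\exp(\varepsilon v)$. Let $\gamma_{\varepsilon,v}$ be the horizontal geodesic of $M$ that starts at $\exp(\varepsilon v)$ and whose initial velocity is mapped to $\xi$ by $d\Phi_\varepsilon$. Take a second point $w \in D^{-1}(c)$. Near both starting points $\sigma$ is a Riemannian submersion, so $\gamma_{\varepsilon,v}$ and $\gamma_{\varepsilon,w}$ have the same projection to $X$ for small times. By Theorem~\ref{th-structure}(b), this remains true at time $1$.

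Let $q = \pi(v)$. Use normal coordinates $z$ on $L$ at $q$ and an orthonormal frame of $\nu P$ to get coordinates $(z,y)$ on the tube. Rescale all of these coordinates by $\varepsilon^{-1}$, and the metric by $\varepsilon^{-2}$. As $\varepsilon \to 0$, the metric converges smoothly on compact sets to the Euclidean metric of $T_qL \times \nu_q$. In the rescaled coordinates $\Phi_\varepsilon(z,y) = D(\varepsilon z, y)$. This converges to $D_q(y)$ locally uniformly, and smoothly near $(0,v)$. So $\gamma_{\varepsilon,v}$ converges on $[0,1]$ to the segment $t \mapsto (0, v + t\xi_v)$. In particular it stays in the tube for small $\varepsilon$, and
\[
\Phi_\varepsilon(\gamma_{\varepsilon,v}(1)) \longrightarrow D(v + \xi_v).
\]
The same holds for $w$, and the left sides agree by the first paragraph.
\end{proof}

The idea of recovering mean curvature from focal points, used in the next lemma, appears for singular Riemannian foliations in the work of Alexandrino and Radeschi \cite{AR}.

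\begin{Lem}\label{lem-mean}
Let $\LL$ be a plaque over $c \in \Omega$. For $v \in \LL_q$, let $H_v$ be the mean curvature vector of $\LL_q \subset \nu_q$ at $v$. Then $dD_q(H_v) \in T_c\Omega$ does not depend on $v \in \LL$.
\end{Lem}

\begin{proof}
Let $S_{v,\xi}$ be the shape operator of $\LL_q$ at $v$ in the direction $\xi_v$. The map
\[
E_q \colon \LL_q \times T_c\Omega \to \nu_q, \qquad E_q(v,\xi) = v + \xi_v,
\]
is the normal exponential map of $\LL_q$, written in a trivialization of the normal bundle. So $(v,\xi)$ is a critical point of $E_q$ if and only if $1$ is an eigenvalue of $S_{v,\xi}$. Let $\U$ be the open set of all $\xi \in T_c\Omega$ such that $e(\xi) \in \Omega$ and $de_\xi$ is invertible.

The set $\U$ is dense. Indeed, fix $v \in \LL_p$. For $\xi$ outside a proper algebraic subset, $E_p$ is a local diffeomorphism at $(v,\xi)$. Since $D_p$ is an open map, $e$ is open near such a $\xi$. After a small perturbation of $\xi$ we may thus assume that $e(\xi) \in \Omega$. Then $D_p \circ E_p$ is a submersion at $(v,\xi)$, so $de_\xi$ is invertible.

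Next we show that if $\xi \in \U$, then $(v,\xi)$ is a regular point of $E_q$ for every $q$ and every $v \in \LL_q$. The map $\psi(v) = v + \xi_v$ sends $\LL_q$ into the fiber of $D_q$ over $e(\xi)$, which has the same dimension. The line $t \mapsto v + t\xi_v$ is horizontal. At $t = 1$ its velocity projects to $\eta = de_\xi(\xi)$, which is independent of $v$. Therefore $v = \psi(v) - \eta_{\psi(v)}$. So $\psi$ has a smooth left inverse, and the image of $dE_q$ contains the vertical space at $\psi(v)$. This image also projects onto $T_{e(\xi)}\Omega$, because $de_\xi$ is invertible. Thus $dE_q$ is surjective.

By Baire's theorem, there is a dense set of $\xi$ for which $\{t \in \R : t\xi \in \U\}$ is dense in $\R$. Fix such a $\xi$. If $\lambda$ is a nonzero eigenvalue of some $S_{v,\xi}$, then $\xi/\lambda \notin \U$ by the previous paragraph. So the eigenvalues of $S_{v,\xi}$, listed in increasing order, are continuous functions on the connected manifold $\LL$ with values in a set that contains no interval. They are therefore constant. By density, $\langle H_v, \xi_v \rangle = \tr S_{v,\xi}$ is independent of $v$ for every $\xi$.
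\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-transport}]
Over $\Omega$, write locally $\hat f = \bar f \circ D$. The formula for the Laplacian under a Riemannian submersion gives
\[
\Delta \hat f(v) = (\Delta_\Omega \bar f)(D(v)) - d\bar f\big(dD_q(H_v)\big).
\]
By Lemma~\ref{lem-mean}, this is constant on plaques. On $\nu_p$ it equals $\Delta f$. Hence $\Delta \hat f = \widehat{\Delta f}$ on $D^{-1}(\Omega)$. By \eqref{eq-recursion} and induction, we get
\begin{equation}\label{eq-transport}
\Delta \hat f = \widehat{\Delta f}, \qquad \Gamma_a(\hat f, \hat g) = \widehat{\Gamma_a(f,g)} \qquad \text{on } D^{-1}(\Omega),
\end{equation}
for all $f, g \in A_p$ and all $a$.

Let $f$ be homogeneous of degree $d$. Then $\Gamma_{d+1}(\hat f, \hat f) = 0$ on $D^{-1}(\Omega)$. This expression is a sum of squares of real functions, so all fiber derivatives of $\hat f$ of order $d+1$ vanish there. Fix a plaque $\LL$ over a point of $\Omega$. Since $\LL_q$ is connected, $\hat f$ agrees with a single polynomial $f_q$ on a neighborhood of $\LL_q$ in $\nu_q$.

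We claim that $\hat f = f_q$ on all of $\nu_q$. By Lemma~\ref{lem-lines} and the connectedness of $\LL$, for fixed $\xi$ the points $v + \xi_v$ with $v \in \LL$ lie in one plaque. So $\hat f(v + \xi_v)$ is independent of $v \in \LL$. Taking $v \in \LL_p$, we see that it is a polynomial in $\xi$. For $v \in \LL_q$ it agrees with $f_q(v + \xi_v)$ for small $\xi$, and hence for all $\xi$. Every point of $\nu_q$ has the form $v + \xi_v$, with $v$ a nearest point of the compact manifold $\LL_q$. This proves the claim.

The coefficients of $f_q$ are determined by the fiber derivatives of $\hat f$ along a local section of $\LL \to P$. They are therefore smooth in $q$, and $\hat f$ is smooth on $\nu P$.

Equations \eqref{eq-structure} hold for $\hat\rho$ by \eqref{eq-transport}. Equations \eqref{eq-integral} hold because $f \mapsto \hat f$ is a homomorphism. For \eqref{eq-bracket}, consider the vector field
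\[
Y = [\nabla \hat\rho_i, \nabla \hat\rho_j] - \sum_k b_{ijk}(\hat\rho)\,\nabla \hat\rho_k
\]
over $\Omega$. Its horizontal part is the lift of the same expression in the functions $\bar\rho_k$. Its vertical part is that of the bracket. Since $\nu_q$ is flat, O'Neill's formula \cite{ONeill} expresses the length of this vertical part through $\nabla\bar\rho_i$, $\nabla\bar\rho_j$ and the curvature of $\Omega$. So $|Y|$ is constant on the plaques over $\Omega$. It vanishes on $\nu_p$, hence on $D^{-1}(\Omega)$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-smooth} and~\ref{thm-reduction}]
Under the hypothesis of either theorem, Theorem~\ref{th-finite} applies to $A_p$. Trivialize $\nu P \cong P \times \R^n$ by an orthonormal frame. By Theorem~\ref{th-transport}, the map $q \mapsto \hat\rho(q, \cdot)$ is smooth and takes values in $Z(\R)$. This set is a finite union of disjoint compact $\OO(n)$-orbits. Since $P$ is connected, the map takes values in the orbit of $\rho$.

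This orbit is an embedded submanifold, and $\OO(n) \to \OO(n) \cdot \rho$ has smooth local sections. After shrinking $P$ and changing the frame, we may therefore assume that
\[
\hat\rho(q,y) = \rho(y) \qquad \text{for all } (q,y) \in P \times \R^n.
\]
By Theorem~\ref{th-algebraic}, the level sets of $\hat\rho$ are exactly the plaques. So each set $P \times \{y\}$ lies in a plaque, and for $|y| < \varepsilon_0$ its image under the exponential map lies in a leaf.

Now let $u \in T_pL$, and extend it to a vector field $U$ on $P$. The exponential map carries the vector field $(U,0)$ to a smooth vector field on a neighborhood of $p$. This field is tangent to all leaves and equals $u$ at $p$. Multiplying it by a cutoff function finishes the proof.
\end{proof}

\section{Examples}\label{sec-examples}
We close with some Laplacian algebras of quartic type. Theorem~\ref{thm-smooth} applies whenever one of them occurs as a slice algebra.

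\subsection{Isoparametric families}
The Cartan--M\"unzner equations for a form $F$ of degree $g$ on $\R^n$ are
\[
\Gamma(F,F) = g^2|x|^{2g-2}, \qquad \Delta F = c\,|x|^{g-2},
\]
where $c = 0$ if $g$ is odd \cite{Munzner}. The algebra $\R[|x|^2, F]$ is Laplacian, and it is of quartic type when $g \leq 4$. So for fixed $n$, $c$ and $g \leq 4$, Theorem~\ref{thm-rigid} shows that there are finitely many solutions up to congruence. This fact is known from the classification of isoparametric hypersurfaces (see \cite{CCJ, Chi} for $g = 4$), which our argument does not use.

\subsection{Clifford foliations and composed foliations}
Let $m \geq 1$, and let $P_0, \ldots, P_m$ be real symmetric matrices with $P_iP_j + P_jP_i = 2\delta_{ij}I$. Put $y_j = \langle P_jx, x \rangle$. For $0 \leq k \leq m$ let $F = y_{k+1}^2 + \cdots + y_m^2$. Then
\[
\Delta y_j = 0, \qquad \Gamma(y_i,y_j) = 4\delta_{ij}|x|^2, \qquad \Delta F = 8(m-k)|x|^2, \qquad \Gamma(F,F) = 16|x|^2F,
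\]
and $\Gamma(F,y_j) = 0$ for $j \leq k$. Hence $\R[|x|^2, y_0, \ldots, y_k, F]$ is a Laplacian algebra of quartic type. For $k = m$ its level sets form a Clifford foliation, and for $k < m$ they form a composed foliation. Both constructions are due to Radeschi \cite{Radeschi}, who showed that most Clifford foliations are inhomogeneous.

\subsection{Rings of invariants}
The invariants of $\SO(k)$ on $(\R^k)^m$ are integral over the algebra generated by the inner products. They form an algebra of quartic type for all $k$ and $m$, although generators of degree $k$ may be needed. By \cite{Schwarz}, the invariants of $G_2$ on $(\R^7)^3$ are generated by the inner products and one cubic, and those of $\operatorname{Spin}(7)$ on $(\R^8)^4$ by the inner products and one quartic. These are of quartic type as well. Note that Theorem~\ref{thm-smooth} makes an assumption at the single point $p$. That the slices at nearby points of the leaf also come from a group action is part of what the proof establishes.

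\subsection{Products}
If $A$ and $A'$ are of quartic type on $V$ and $V'$, then so is $A \otimes A'$ on $V \oplus V'$. Indeed, one takes the union of the two lists of distinguished elements, and gradients of functions of different variables commute. In particular, the number of cubic and quartic elements in (Q1) can be arbitrarily large.

\end{document}
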